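\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\bo}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{The Euler--Bernoulli Beam with Measure Coefficients:\\
a Sharp Uniqueness Theorem for the Inverse Problem}
\author{Claude}
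\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beals and Szmigielski recovered a beam consisting of finitely many point masses
from its Weyl function. We study the same inverse problem when the mass $m$ and
the compliance $n$ are general finite measures. There are two results:
\begin{enumerate}
\item the Weyl function determines the beam within the class of beams whose
density $dn/dm$ can be approximated locally, to within $\delta$, by functions of
variation $o(\log 1/\delta)$. The class contains all densities bounded away from
zero that are log-Lipschitz or of bounded variation, and $m$ itself is arbitrary;
\item the condition is sharp. If $o$ is replaced by $O$, there is a continuum of
beams with the same Weyl function. Their densities $dn/dm$ can be taken H\"older
continuous of every exponent less than one, and arbitrarily close to $1$.
\end{enumerate}
\end{abstract}

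\tableofcontents

\section{Introduction}

In the 1950s M.\,G.~Krein solved the inverse spectral problem for a string whose
mass distribution is an arbitrary positive measure; see \cite{KK,DM}. For finitely
many point masses the solution reduces to a continued fraction of Stieltjes, and
this is the source of the explicit peakon solutions of the Camassa--Holm equation
\cite{BSS}. For a general measure, uniqueness is usually deduced from de Branges'
ordering theorem for spaces of scalar entire functions \cite{dB,DM}; see
\cite{E,EK} for more recent applications of that theorem.

The fourth order counterpart of the string is the Euler--Bernoulli beam
$(r\phi'')''=\la^2m\phi$. Beals and Szmigielski \cite{BS} put $n=1/r$ and wrote the
beam as a matrix string,
\begin{equation}\label{beam}
\vp''=\la M\vp,\qquad \vp=\begin{bmatrix}\vp_1\\ \vp_2\end{bmatrix},\quad
M=\begin{bmatrix}0&n\\ m&0\end{bmatrix},\qquad -1<x<1,
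\end{equation}
which is also the spectral problem of a two-component Camassa--Holm equation.
Following them, we mean by a \emph{beam} a pair $(m,n)$ of finite positive measures
on $(-1,1)$ with the same support. If $\Phi$ is the matrix solution with
$\Phi(-1,\la)=0$ and $\Phi'(-1,\la)=\bo$, the \emph{Weyl function} of the beam is
\[
W(\la)=\la^{-1}\Phi'(1,\la)\Phi(1,\la)^{-1}.
\]
The direct spectral theory is developed in \cite{BS} for all beams. The inverse
problem is solved there, by non-commutative continued fractions, when the support
is a finite set.

The earlier work on the inverse problem that we know of falls into two groups. The
first concerns finitely many point masses: besides \cite{BS}, see \cite{Gl} and the
extensions to Clifford algebras in \cite{BS2,HNS}. The second concerns beams with
positive, sufficiently regular densities, and the fourth order operators
$\phi^{(4)}-(p\phi')'+q\phi$ to which such beams are reduced by a Liouville
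transformation. Here we mention Barcilon \cite{Ba}, Gladwell \cite{Gl},
Papanicolaou and Kravvaritis \cite{PK}, and, for integrable or distributional $p$
and $q$, Bondarenko \cite{Bo} and Guan, Yang and Bondarenko \cite{GYB}. Neither
group covers singular continuous measures or a dense set of atoms. Nor does
de Branges' theorem apply, since $W$ is a matrix.

The present paper proves a uniqueness theorem in which the measure $m$ is
arbitrary and only the ratio of $n$ to $m$ is restricted. For a function $h$ on an
interval $I$, let
\[
V_\delta(h;I)=\inf\Bigl\{\Var_I k\ :\ \sup_I|h-k|\le\delta\Bigr\}
\]
be its $\delta$-variation, in the sense of Fra\v{n}kov\'a \cite{Fr}. We call a beam
\emph{tame at} $a\in(-1,1]$ if on some interval $(b,a)$ we have $dn=h\,dm$, where the
Borel function $h$ lies between two positive constants and
\begin{equation}\label{tame}
\lim_{c\uparrow a}\ \limsup_{\delta\downarrow0}\
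\frac{V_\delta(h;(c,a))}{\log(1/\delta)}=0 .
\end{equation}
A beam is \emph{tame} if it is tame at every $a\in(-1,1]$. Our main result,
Theorem~\ref{main}, is that \emph{two tame beams with the same Weyl function are
equal}. Every beam with finite support is tame, and so is every beam with $m=n$.
Thus the theorem contains both the uniqueness obtained in \cite{BS} and Krein's
uniqueness theorem for strings of finite length and mass. The proof uses neither of
them. Unlike \cite{BS}, it does not give reconstruction formulas, and we do not
characterize the functions $W$ that occur.

The paper is arranged as follows.

In Section~\ref{sec:weyl} we show that two beams with the same Weyl function can be
realized in one Hilbert space. Each beam provides a chain of projections in that
space, obtained by cutting the beam at a point. As in de Branges' theory, the task
is to show that the two chains are ordered together.

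In Section~\ref{sec:wronskians} we study \eqref{beam} for imaginary $\la$. The two
solutions that vanish at $x=-1$ grow at almost the same rate, and the discrepancy is
controlled by the variation of a running average of $dn/dm$. This is what allows a
matrix problem to be treated like a scalar one.

In Section~\ref{sec:entire} we prove a lemma on entire functions of order $1/4$. It
takes the place of the function theoretic lemma in de Branges' proof and, like that
lemma, rests on the method of Carleman \cite{Ca,He}.

In Section~\ref{sec:inverse} we order the two chains and prove Theorem~\ref{main}.
It applies in particular when $dn/dm$ is bounded away from zero and is
log-Lipschitz or of bounded variation (Corollary~\ref{cor}).

In Section~\ref{sec:example} we show that uniqueness fails if the limit in
\eqref{tame} is only required to be finite (Theorem~\ref{sharp}). The examples also
show that, among the moduli of continuity $t\log^s(1/t)$ for $dn/dm$, uniqueness
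holds exactly when $s\le1$. They are built from an infinite sequence of elementary
moves. In the language of total positivity these are braid moves \cite{Lu}, and
infinite sequences of such moves are the braid limits of Lam and Pylyavskyy
\cite{LP}. No result of that theory is needed.

\section{The Dirichlet problem and the Weyl function}\label{sec:weyl}

Since we shall cut beams, we work on an interval $(-1,a)$ with $-1<a\le1$. A beam on
$(-1,a)$ is a pair of finite positive measures on that interval with the same
support in it. Solutions of \eqref{beam} are continuous on $[-1,a]$, and their
derivatives have bounded variation. Derivatives and distribution functions are
taken right continuous, and their values at $a$ are limits from the left. The Weyl
function is $W(\la)=\la^{-1}\Phi'(a,\la)\Phi(a,\la)^{-1}$. We write
\[
\sigma=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
J=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
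\]

Let $\HH=L^2(m)\oplus L^2(n)$, and let $E_x$ be multiplication in $\HH$ by the
indicator function of $(-1,x]$. For $\vp\in\HH$, $M\vp$ is the vector measure
$[\vp_2n,\ \vp_1m]^t$. Put
\[
K\vp(x)=\int_{(-1,x)}(x-y)\,(M\vp)(dy),\qquad \chi_0(x)=\frac{1+x}{1+a}\,\bo,
\]
and
\begin{equation}\label{A}
A\vp(x)=K\vp(x)-\chi_0(x)\,K\vp(a)=-\int G(x,y)\,(M\vp)(dy),
\end{equation}
where
\[
G(x,y)=\frac{(1+\min(x,y))(a-\max(x,y))}{1+a}.
\]
Thus $(K\vp)''=(A\vp)''=M\vp$, and $A\vp$ vanishes at both endpoints. We regard $K$
and $A$ as operators in $\HH$; both anticommute with $J$. A $2\times2$ matrix
function such as $\chi_0$ is regarded as an operator from $\C^2$ to $\HH$. With this
convention,
\begin{equation}\label{slope}
(A\vp)'(a)=\int\frac{1+y}{1+a}\,(M\vp)(dy)=\sigma\chi_0^*\vp .
\end{equation}

\begin{lemma}\label{basic}
{\rm(a)} The functions $\Phi(x,\la)$ and $(1-\la K)^{-1}$ are entire in $\la$. Their
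norms are at most $C\exp(C|\la|^{1/2})$, uniformly in $x$.

\smallskip\noindent
{\rm(b)} The operator $A$ is compact, self-adjoint and injective. For real $\ka$ the
operator $R(\la)=(1-\la A)^{-1}$ satisfies $\|1-R(i\ka)\|\le1$, and $R(i\ka)\to0$
strongly as $\ka\to\infty$.
\end{lemma}

\begin{proof}
(a) This is the estimate of \cite[\S4]{BS}. Let $p$ be the total mass of $m+n$. For
bounded $f$, $K^kf(x)$ is an integral over $y_1<\dots<y_k<x$, with kernel
$(x-y_k)\cdots(y_2-y_1)\le(2/k)^k$. Hence
\[
\sup|K^kf|\le\frac{(2p)^k}{k^k\,k!}\,\sup|f|\le\frac{(4p)^k}{(2k)!}\,\sup|f| .
\]
Now $\Phi=\sum_k\la^kK^k[(1+x)\bo]$, and $K$ maps $\HH$ boundedly into the continuous
functions.

(b) Since $G$ is continuous and symmetric, $A$ is compact and self-adjoint. Suppose
that $A\vp=0$ in $\HH$. The continuous function $u=\int G(\cdot,y)\vp_2(y)\,dn(y)$
vanishes on the support of $m$, which is the support of $n$. Therefore
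$\int|u'|^2dx=\int u\,\overline{\vp_2}\,dn=0$, so $u=0$ and $\vp_2n=-u''=0$. In the
same way $\vp_1m=0$. The other statements follow from the spectral theorem.
\end{proof}

Let $\la$ be non-real. If $\Phi(a,\la)\xi=0$, then $\vp=\Phi\xi$ satisfies
$\vp=\la A\vp$. So $\vp=0$ in $\HH$, hence everywhere, and $\xi=0$. Thus
$\Phi(a,\la)$ is invertible. The solution
$\chi(x,\la)=\Phi(x,\la)\Phi(a,\la)^{-1}$ satisfies $\chi=\chi_0+\la A\chi$. From
this and \eqref{slope},
\begin{equation}\label{W}
\chi(\la)=R(\la)\chi_0,\qquad
W(\la)=\frac{\bo}{(1+a)\la}+\sigma\chi_0^*R(\la)\chi_0 .
\end{equation}
In particular $W(i\ka)\to0$ as $\ka\to\infty$.

Objects that belong to a second beam will carry a tilde.

\begin{proposition}\label{unitary}
If two beams on $(-1,a)$ have the same Weyl function, there is a unitary operator
$U:\HH\to\wt\HH$ such that $UA=\wt AU$, $U\chi_0=\wt\chi_0$ and $UJ=JU$.
\end{proposition}

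\begin{proof}
The vectors $A^k\chi_0\xi$, with $k\ge0$ and $\xi\in\C^2$, span a dense subspace.
Otherwise their orthogonal complement, which is invariant under $A$, would contain
an eigenvector $\vp=\la A\vp$. This is a solution of \eqref{beam} with $\vp(a)=0$
and, by \eqref{slope}, $\vp'(a)=0$. It vanishes by the Volterra estimate above,
applied from the right endpoint.

By \eqref{W}, $W$ determines all the matrices $\chi_0^*A^k\chi_0$. So the map
$A^k\chi_0\xi\mapsto\wt A^k\wt\chi_0\xi$ extends to a unitary operator. It commutes
with $J$ because $JA=-AJ$ and $J\chi_0=\chi_0J$.
\end{proof}

The next lemma relates the Volterra operator $K$ to the objects preserved by $U$.

\begin{lemma}\label{volterra}
Let $f\in\HH$ and $\la=i\ka$, $\ka>0$. There is $\xi=\xi(\ka)\in\C^2$ such that
\[
(1-\la K)^{-1}f=R(\la)f+\chi(\la)\xi .
\]
If $f$ vanishes almost everywhere on $(-1,x')$, then
$\|E_{x'}\chi(\la)\xi\|\le\|f\|$.
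\end{lemma}

\begin{proof}
Let $w=(1-\la K)^{-1}f$ and $\xi=\la Kw(a)$. By \eqref{A},
$(1-\la A)w=f+\chi_0\xi$, which gives the formula. If $f$ vanishes on $(-1,x')$, then
$K^kf$ vanishes on $[-1,x']$ for $k\ge1$. Hence $E_{x'}w=E_{x'}f$, and
$E_{x'}\chi\xi=E_{x'}(1-R)f$.
\end{proof}

\section{Wronskians on the imaginary axis}\label{sec:wronskians}

In this section $\la=i\ka$ with $\ka\ge1$. Constants may depend on the beam and on
the points under consideration, but not on $\ka$. Let
\[
\Delta(x)=\det\Phi(x,\la),\qquad
\mu(x)=\int_{(-1,x]}\Delta\,dm,\qquad \nu(x)=\int_{(-1,x]}\Delta\,dn .
\]

\begin{lemma}\label{wronskians}
The function $\Delta$ is real, increasing and convex, and $\Delta(x)\ge(1+x)^2$.
Moreover
\begin{equation}\label{Y}
\Phi'\Phi^{-1}=\frac1\Delta
\begin{bmatrix}\Delta'/2&\la\nu\\ \la\mu&\Delta'/2\end{bmatrix},
\qquad 2\Delta\Delta''=(\Delta')^2+4\ka^2\mu\nu .
\end{equation}
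\end{lemma}

\begin{proof}
Let $r_1,r_2$ be the rows of $\Phi$, and let $\wedge$ denote the determinant of two
rows. Since $dr_1'=\la r_2\,dn$ and $dr_2'=\la r_1\,dm$,
\begin{gather*}
d(r_1\wedge r_1')=\la\Delta\,dn,\qquad d(r_2'\wedge r_2)=\la\Delta\,dm,\\
d(r_1'\wedge r_2)=d(r_1\wedge r_2')=\det\Phi'\,dx .
\end{gather*}
These four Wronskians vanish at $x=-1$, and they are the entries of
$\Phi'\adj\Phi$. The last two are equal and their sum is $\Delta'$. This gives the
first identity in \eqref{Y}, together with $\Delta''=2\det\Phi'$ almost everywhere.
Taking the determinant of $\Phi'\adj\Phi$ gives the second identity.

We have $J\Phi(x,\la)J=\Phi(x,-\la)$, so $\det\Phi$ is an even function of $\la$ with
real Taylor coefficients. Hence $\Delta$ is real. It has no zero $x>-1$, by the
argument after Lemma~\ref{basic} applied to the interval $(-1,x)$. Since
$\Delta(x)/(1+x)^2\to1$ as $x\to-1$, it is positive. Now \eqref{Y} gives
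$(\sqrt\Delta\,)''=\ka^2\mu\nu\Delta^{-3/2}\ge0$, and the remaining statements follow.
\end{proof}

Put $g=\sqrt{\mu\nu}$. By \eqref{Y}, $(\Delta^2)''\ge4\ka^2g^2$. As $g$ is
nondecreasing,
\begin{equation}\label{jump}
\Delta(y)\ge\sqrt2\,\ka\,(y-x)\,g(x),\qquad x<y .
\end{equation}

\begin{lemma}\label{gain}
If $m$ and $n$ both have positive mass in $(x,x']$, then $g(x')\ge c\ka\,g(x)$ for
some constant $c>0$.
\end{lemma}

\begin{proof}
Choose $y>x$ such that both measures have positive mass in $[y,x']$. Then
$g(x')\ge\Delta(y)\,\bigl(m([y,x'])\,n([y,x'])\bigr)^{1/2}$, and \eqref{jump} applies.
\end{proof}

\begin{lemma}\label{gap}
The measures $m$ and $n$ vanish on some interval $(b,a)$ if and only if
$\la W_{11}(\la)=\Delta'(a)/2\Delta(a)$ is bounded as $\ka\to\infty$.
\end{lemma}

\begin{proof}
If they vanish on $(b,a)$, then on that interval $\Delta$ is a polynomial in $x-b$ of
degree at most two with non-negative coefficients. So
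$\Delta'(a)\le2\Delta(a)/(a-b)$.

Otherwise, given $y<a$, there is $x\in(y,a)$ such that both measures have positive
mass in $(y,x]$. Then $g(x)\ge c\Delta(y)$, and \eqref{jump} shows that
$\Delta(y)/\Delta(a)\to0$. By convexity,
$\liminf\Delta'(a)/\Delta(a)\ge1/(a-y)$. Since $y$ is arbitrary,
$\Delta'(a)/\Delta(a)\to\infty$.
\end{proof}

Consider now the Hermitian forms
\[
\Gamma_x(\xi)=\|E_x\chi(i\ka)\xi\|^2,\qquad \xi\in\C^2,
\]
so that $\Gamma_a(\xi)=\|\chi(i\ka)\xi\|^2$. We show that they are nearly
proportional to one another. For $c$ such that $g(c)>0$, let
\[
v(c,\ka)=\Var_{[c,a)}\log\frac\nu\mu,\qquad \gamma(x)=\frac{g(x)}{g(a)} .
\]

\begin{proposition}\label{conformal}
Let $v=v(c,\ka)$. For $c\le x<a$,
\[
e^{-v/2}\,\gamma(x)\,\Gamma_a\ \le\ \Gamma_x\ \le\ e^{v/2}\,\gamma(x)\,\Gamma_a .
\]
\end{proposition}

\begin{proof}
Let $\xi\ne0$ and $u=\chi\xi$, so that $u(x)\ne0$ for $x>-1$. By \eqref{beam},
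\[
d\operatorname{Im}(\bar u^t\sigma u')=\ka\,(|u_1|^2dm+|u_2|^2dn).
\]
Integrate this, and use $u'=\Phi'\Phi^{-1}u$ and \eqref{Y}. We find that the function
$\Gamma(x)=\Gamma_x(\xi)$ satisfies both
\[
\Gamma=\frac{|u_1|^2\mu+|u_2|^2\nu}{\Delta}\qquad\text{and}\qquad
d\Gamma=\frac{|u_1|^2d\mu+|u_2|^2d\nu}{\Delta}.
\]
Hence the continuous part of $d\log\Gamma$ is a pointwise convex combination of the
continuous parts of $d\log\mu$ and $d\log\nu$. The same holds for the jumps: $u$ and
$\Delta$ are continuous, so $\Gamma(x)/\Gamma(x-)$ lies between $\mu(x)/\mu(x-)$ and
$\nu(x)/\nu(x-)$. Since $\log g=\frac12(\log\mu+\log\nu)$, it follows that
\[
|d\log(\Gamma/g)|\le\tfrac12\,|d\log(\nu/\mu)|
\]
as measures on $(c,a)$. Integrate over $(x,a)$.
\end{proof}

Condition \eqref{tame} enters only through the following estimate.

\begin{proposition}\label{variation}
Suppose that the beam is tame at $a$ and that its support accumulates at $a$. For
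every $\ep>0$ there is $c<a$ such that $g(c)>0$ and $v(c,\ka)\le\ep\log\ka$ for all
large $\ka$.
\end{proposition}

\begin{proof}
Let $dn=h\,dm$ on $(b,a)$, with $L^{-1}\le h\le L$. Fix $b'\in(b,a)$ with
$m((b,b'])>0$. Since $\Delta$ is increasing, for $x\ge b'$ we have
\[
\nu(x)\le\Delta(b)\,n((-1,b])+L\mu(x),\qquad \mu(x)\ge\Delta(b)\,m((b,b']).
\]
Similar inequalities hold with $m$ and $n$ interchanged. So the ratio $\rho=\nu/\mu$
satisfies $L_1^{-1}\le\rho\le L_1$ on $[b',a)$, with $L_1$ independent of $\ka$.

Let $c\in[b',a)$. On $[c,a)$ we have
\[
\rho(x)=\frac{\nu(c)}{\mu(x)}+\mathcal Ah(x),\qquad\text{where}\quad
\mathcal Ak(x)=\frac1{\mu(x)}\int_{(c,x]}k\,d\mu .
\]
The first term is monotone and at most $L_1$. For the averaging operator
$\mathcal A$ there are two estimates:
\begin{equation}\label{two}
\Var\mathcal Ak\le\sup|k|+\Var k,\qquad
\Var\mathcal Ak\le2\sup|k|\,\log\frac{\mu(a)}{\mu(c)} .
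\end{equation}
For the first, note that if $k$ is non-negative and nondecreasing, then
$\mathcal Ak$ is nondecreasing and lies between $0$ and $\sup k$. Apply this to the
terms of the Jordan decomposition $k=k(c+)+k_1-k_2$. The second estimate follows from
\[
d(\mathcal Ak)(x)=\bigl(k(x)-\mathcal Ak(x-)\bigr)\frac{d\mu(x)}{\mu(x)} .
\]

By Lemma~\ref{basic}(a) and the bound $\Delta\ge(1+x)^2$, we have
$\log(\mu(a)/\mu(c))\le C\ka^{1/2}$. Let $\delta=\ka^{-1/2}$, and choose $k$ with
$|h-k|\le\delta$ and $\Var k\le V_\delta(h;(c,a))+1$. Apply the first estimate in
\eqref{two} to $k$ and the second to $h-k$. This gives
\begin{equation}\label{vbound}
v(c,\ka)\le L_1\Var_{[c,a)}\rho\le C+L_1V_{\ka^{-1/2}}(h;(c,a)).
\end{equation}
Since $L_1$ does not depend on $c$, the result follows from \eqref{tame}.
\end{proof}

\section{Entire functions of order one quarter}\label{sec:entire}

For orders less than $1/4$ the following lemma is a consequence of the classical
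$\cos\pi\rho$ theorems. The beam equation requires the borderline case.

\begin{lemma}\label{entire}
Let $F$ and $\wt F$ be entire functions bounded in modulus by $C\exp(C|z|^{1/4})$.
Suppose that
\[
\min\bigl(|F(-r)|,\,|\wt F(-r)|\bigr)\to0\qquad\text{as } r\to+\infty .
\]
Then one of the two functions vanishes identically.
\end{lemma}

\begin{proof}
If one function is a non-zero constant, the other tends to zero along a ray. Its
order is less than $1/2$, so it vanishes by the Phragm\'en--Lindel\"of theorem.
Suppose then that neither is constant. Put
\[
u(t,\theta)=\log^+|F(e^{t+i\theta})|,\qquad
y(t)=\Bigl(\int_{-\pi}^{\pi}u(t,\theta)^2\,d\theta\Bigr)^{1/2},
\]
and define $\wt u$ and $\wt y$ in the same way. Choose $t_0$ so that, for $t\ge t_0$,
$y$ and $\wt y$ are positive and at least one of $u(t,\pi)$, $\wt u(t,\pi)$ is zero.
The functions $y$, $\wt y$ are nondecreasing, and they are at most $Ce^{t/4}$ for
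$t\ge t_0$.

The function $u^2$ has a locally Lipschitz gradient, and its Laplacian is
$2|\nabla u|^2$ almost everywhere. Therefore
\[
yy'=\int uu_t\,d\theta,\qquad yy''+(y')^2=\int(u_t^2+u_\theta^2)\,d\theta .
\]
By the Cauchy--Schwarz inequality, $yy''\ge\int u_\theta^2\,d\theta$. So $y$ is
convex. If $u(t,\pi)=0$, Wirtinger's inequality on an interval of length $2\pi$
gives $y''\ge y/4$. The same is true of $\wt y$. Hence $Z=y\wt y$ satisfies
$Z''\ge Z/4+2y'\wt y'$ for almost all $t\ge t_0$. In other words,
\begin{equation}\label{Lambda}
\Lambda'\ge2e^{-t/2}y'\wt y'\ge0,\qquad\text{where}\quad
\Lambda=e^{-t/2}\bigl(Z'+\tfrac12Z\bigr).
\end{equation}
By convexity $y'(t)\le y(t+1)\le Ce^{t/4}$, and likewise for $\wt y$. So $\Lambda$ is
bounded, and \eqref{Lambda} shows that
\begin{equation}\label{finite}
\int_{t_0}^\infty e^{-t/2}y'\wt y'\,dt<\infty .
\end{equation}

On the other hand $\Lambda\ge\Lambda(t_0)>0$, which gives $Z\ge ce^{t/2}$ for large
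$t$. Together with the upper bounds, this shows that both $y$ and $\wt y$ lie between
two positive multiples of $e^{t/4}$. If $T$ is fixed and large enough, then for
large $t$
\[
y'(t)\ge\frac{y(t)-y(t-T)}T\ge c'e^{t/4},
\]
and likewise for $\wt y$. This contradicts \eqref{finite}.
\end{proof}

\section{The inverse problem for a general beam}\label{sec:inverse}

In the next two propositions we consider two beams on $(-1,a)$ that are tame at $a$
and have the same Weyl function. We identify $\wt\HH$ with $\HH$ by means of
Proposition~\ref{unitary}. Then
\[
\wt A=A,\qquad \wt\chi_0=\chi_0,\qquad \wt\chi(\la)=\chi(\la),\qquad
\wt\Gamma_a=\Gamma_a ,
\]
and all the projections $E_x$, $\wt E_y$ commute with $J$.

\begin{proposition}\label{ordering}
Suppose that both supports accumulate at $a$. There is $c<a$ such that, for all
$x,y\in[c,a)$, either $E_x\le\wt E_y$ or $\wt E_y\le E_x$.
\end{proposition}

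\begin{proof}
By Proposition~\ref{variation} we may choose $c$ so that $g(c)>0$, $\wt g(c)>0$ and
\begin{equation}\label{small}
v+\wt v\le\log\ka\quad\text{for large }\ka ,
\end{equation}
where $v=v(c,\ka)$ and $\wt v=\wt v(c,\ka)$. We may also assume that on $(c,a)$ the
measure $n$ is equivalent to $m$, and $\wt n$ to $\wt m$. Suppose that $x,y\in[c,a)$
and that neither inequality holds, so that
\[
\wt E_y(1-E_x)\ne0,\qquad E_x(1-\wt E_y)\ne0 .
\]

Call $f\in\HH$ admissible if it vanishes almost everywhere on $(-1,x')$ for some
$x'\in(x,a)$ with $m((x,x'])>0$. Admissible vectors are dense in the range of
$1-E_x$. To see this, let $x_1=\inf\{t>x:m((x,t])>0\}$. If $m((x,x_1])>0$, then
$x'=x_1$ serves for every vector in that range. Otherwise we truncate at $x'>x_1$ and
let $x'$ decrease to $x_1$.

So there is an admissible $f$ with $\wt E_yf\ne0$. Passing to one of its two
components, we may assume that $Jf=\pm f$. Define
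\[
F(\la)=\bigl((1-\la K)^{-1}f,\ \wt E_yf\bigr).
\]
This function is entire, and $F(0)=\|\wt E_yf\|^2\ne0$. It is even, because $K$
anticommutes with $J$, while $f$ and $\wt E_yf$ lie in the same eigenspace of $J$.

By Lemmas~\ref{basic}(b) and~\ref{volterra}, as $\ka\to\infty$,
\[
|F(i\ka)|\le o(1)+\|f\|\,\wt\Gamma_y(\xi)^{1/2},\qquad\text{where}\quad
\Gamma_{x'}(\xi)\le\|f\|^2 .
\]
Proposition~\ref{conformal}, applied first to the second beam and then to the first,
gives
\[
\wt\Gamma_y(\xi)\le e^{\wt v/2}\,\wt\gamma(y)\,\Gamma_a(\xi)
\le e^{(v+\wt v)/2}\,\frac{\wt\gamma(y)}{\gamma(x')}\,\|f\|^2 .
\]
Interchanging the beams, we obtain a point $y'\in(y,a)$ with $\wt m((y,y'])>0$, a
vector $\wt f$, and an even entire function $\wt F$ with $\wt F(0)\ne0$, such that
\[
|\wt F(i\ka)|\le o(1)+\|\wt f\|\,\Gamma_x(\wt\xi\,)^{1/2},\qquad
\Gamma_x(\wt\xi\,)\le e^{(v+\wt v)/2}\,\frac{\gamma(x)}{\wt\gamma(y')}\,\|\wt f\|^2 .
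\]
Multiply the two estimates. By Lemma~\ref{gain} and \eqref{small},
\begin{equation}\label{product}
\wt\Gamma_y(\xi)\,\Gamma_x(\wt\xi\,)\le
Ce^{v+\wt v}\,\frac{g(x)}{g(x')}\,\frac{\wt g(y)}{\wt g(y')}\le\frac{C'}\ka .
\end{equation}
Hence $\min(|F(i\ka)|,|\wt F(i\ka)|)\to0$. By Lemma~\ref{basic}(a), $F$ and $\wt F$,
as functions of $z=\la^2$, satisfy the hypotheses of Lemma~\ref{entire}. So one of
them vanishes identically, which is a contradiction.
\end{proof}

\begin{proposition}\label{local}
The two beams coincide on some interval $(b,a)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{gap}, either both beams vanish near $a$, and we are done, or both
supports accumulate at $a$. In the second case let $c$ be as in the preceding proof.
Write $P_x=1-E_x$ and $\wt P_y=1-\wt E_y$. These projections are non-zero, and they
tend strongly to $0$ as $x,y\uparrow a$. Proposition~\ref{ordering} therefore shows
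that $\wt P_{y}\le P_c$ for some $y\in[c,a)$, which we fix, and that
$P_x\le\wt P_{y}$ for all $x$ close enough to $a$.

Let $\psi_0(t)=(a-t)\bo$, regarded as an operator from $\C^2$ to $\HH$, and let
$\wt\psi_0$ be the corresponding operator for the second beam. From the form of the
kernel in \eqref{A},
\[
P_cAE_c=-P_c\,\psi_0\,\sigma\chi_0^*E_c,\qquad
\wt P_{y}A\wt E_{y}=-\wt P_{y}\,\wt\psi_0\,\sigma\chi_0^*\wt E_{y}.
\]
Multiply both identities by $\wt P_{y}$ on the left and by $E_c$ on the right. The
left sides both become $\wt P_yAE_c$, so
$\wt P_{y}(\psi_0-\wt\psi_0)\sigma\chi_0^*E_c=0$. Since $g(c)>0$, the operator
$\chi_0^*E_c$ maps onto $\C^2$. Hence $\wt P_{y}\psi_0=\wt P_{y}\wt\psi_0$. We also
have $\chi_0=\wt\chi_0$. Therefore $U$ takes any affine function, considered as an
element of $L^2(m)$, to an element of $L^2(\wt m)$ that equals the same affine
function on $(y,a)$.

Let $x$ be so close to $a$ that $P_x\le\wt P_{y}$. Then $P_x$ acts as a projection in
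the space $L^2((y,a),\wt m)$. It commutes with every $\wt E_{t}$, $t\ge y$, because it
is comparable with each of them. It follows that it commutes with all bounded
multiplication operators in that space. So it is multiplication by the indicator
function of a Borel set $B\subset(y,a)$. Compute the inner product of $P_x(t-x)$ with
the constant function $1$, first in $L^2(m)$ and then in $L^2(\wt m)$:
\[
\int(t-x)_+\,dm(t)=\int_B(t-x)\,d\wt m(t)\le\int(t-x)_+\,d\wt m(t).
\]
By symmetry, equality holds for all $x$ close to $a$. Differentiating twice in $x$,
we find that $m=\wt m$ near $a$. The same argument in the second component gives
$n=\wt n$ near $a$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
If two tame beams on $(-1,1)$ have the same Weyl function, then $m=\wt m$ and
$n=\wt n$.
\end{theorem}

\begin{proof}
Let $a$ be the smallest number in $[-1,1]$ such that the beams coincide on $(a,1)$.
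Suppose that $a>-1$. The restrictions to $(-1,a)$ are beams, tame at $a$; let $W_a$
and $\wt W_a$ be their Weyl functions. If $a=1$, these functions are equal by
hypothesis.

Let $a<1$, and let $\la$ be non-real. The solutions $\Phi(x)\Phi(1)^{-1}$ and
$\wt\Phi(x)\wt\Phi(1)^{-1}$ have the same Cauchy data at $x=1$ and satisfy the same
equation on $(a,1)$. So $\Phi'\Phi^{-1}$ and $\wt\Phi'\wt\Phi^{-1}$ have the same
limit as $x\downarrow a$. This means that
\[
W_a(\la)+M(\{a\})=\wt W_a(\la)+\wt M(\{a\}).
\]
By \eqref{W}, $W_a(i\ka)$ and $\wt W_a(i\ka)$ tend to zero. Hence
$M(\{a\})=\wt M(\{a\})$ and $W_a=\wt W_a$.

In either case Proposition~\ref{local} shows that the beams coincide on $(b,1)$ for
some $b<a$, contrary to the choice of $a$.
\end{proof}

\begin{corollary}\label{cor}
The map $(m,n)\mapsto W$ is injective on the union of the following two classes.

\smallskip\noindent
{\rm(a)} The measure $m$ is any finite positive measure on $(-1,1)$, and $dn=h\,dm$
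with $\inf h>0$. Here $h=h_1+h_2$, where $h_1$ has bounded variation and
\[
|h_2(x)-h_2(y)|\le C|x-y|\log\frac1{|x-y|},\qquad |x-y|\le\tfrac12 .
\]
{\rm(b)} Beams whose support does not accumulate from the left at any point of
$(-1,1]$. In particular, this class contains the beams with finite support.
\end{corollary}

\begin{proof}
Both classes consist of tame beams. In case (b) take $h=1$ on an interval $(b,a)$
that carries no mass. In case (a), interpolate $h_2$ linearly on a uniform partition
of $I=(c,a)$ with step between $\delta^2/2$ and $\delta^2$. For small $\delta$ the
error is at most $\delta$. So
\[
V_\delta(h;I)\le\Var h_1+C|I|\log(2/\delta^2),
\]
and \eqref{tame} follows.
\end{proof}

\begin{remark}
If neither beam has atoms, Theorem~\ref{main} remains true when the limit in
\eqref{tame} is only assumed to be finite. Indeed, \eqref{vbound} then gives
$v+\wt v\le N\log\ka$ for some integer $N\ge1$ and all large $\ka$. The interval
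$(x,x']$ can be divided into $N$ intervals of positive mass, so Lemma~\ref{gain} gives
$g(x')\ge c\ka^Ng(x)$. The same holds for the second beam, and \eqref{product} follows
as before. We shall see next that this improvement is false when atoms are allowed.
\end{remark}

\section{Beams with the same Weyl function}\label{sec:example}

In the intermediate steps of the construction, $m$ and $n$ will not have the same
support. Equation \eqref{beam} and the series for $\Phi$ make sense for any pair of
finite measures. By the \emph{transfer matrix} we mean the $4\times4$ matrix that
takes $(\vp,\vp')$ at $x=-1$ to $(\vp,\vp')$ at $x=1$. The series in the proof of
Lemma~\ref{basic}(a), applied to arbitrary initial data, shows that for fixed $\la$
it depends continuously on $(m,n)$ in the total variation norm.

\begin{lemma}\label{rigid}
Let $[\alpha,\beta]\subset(-1,1)$. Suppose that one of the measures $m,n$ has no mass
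in $(\alpha,\beta)$. Then the transfer matrix depends on the restriction of the other
measure to $[\alpha,\beta]$ only through its moments of orders $0$, $1$ and $2$.
\end{lemma}

\begin{proof}
Say that $n((\alpha,\beta))=0$. Then $\vp_1$ is affine on $[\alpha,\beta]$, and it is
determined there by the Cauchy data at $\alpha-$ and by $n(\{\alpha\})$. The values
$\vp_2(\beta)$ and $\vp_2'(\beta+)$ involve $m$ only through
$\int(\beta-y)\vp_1\,dm$ and $\int\vp_1\,dm$, both taken over $[\alpha,\beta]$.
Finally, $\vp_1'(\beta+)=\vp_1'(\alpha+)+\la\,n(\{\beta\})\,\vp_2(\beta)$.
\end{proof}

The next lemma is the two-point Gauss--Radau quadrature formula.

\begin{lemma}\label{move}
Let $p,q,l,\ep>0$, and put $\eta=\ep/l$. Define $p',q'$ and $\ep'$ by
\begin{gather*}
p'=\frac{p}{(1+\eta)^2+\eta^2p/q},\qquad
q'=\frac{q\,(1+\eta+\eta p/q)^2}{(1+\eta)^2+\eta^2p/q},\\
\frac1{q\ep'}=\frac1{p\ep}+\frac1l\Bigl(\frac1p+\frac1q\Bigr).
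\end{gather*}
Then $0<\ep'<l$, and the measures $p\delta_y+q\delta_{y+l}$ and
$p'\delta_{y-\ep}+q'\delta_{y+l-\ep'}$ have the same moments of orders $0$, $1$ and
$2$.
\end{lemma}

\begin{proof}
Put the origin at $y-\ep$. The moments of the first measure are
$S_j=p\ep^j+q(\ep+l)^j$. The definitions can be rewritten as
\[
p'=pql^2/S_2,\qquad q'=S_1^2/S_2,\qquad \ep'=p\ep l/S_1<l .
\]
Hence $\ep+l-\ep'=S_2/S_1$, so the second measure has moments $S_1$ and $S_2$ of
orders $1$ and $2$. Its total mass is $S_0$, because $S_0S_2-S_1^2=pql^2$.
\end{proof}

\begin{theorem}\label{sharp}
Let $s>1$. There are a finite, purely atomic measure $\om$ with compact support in
$(-1,1)$ and pairwise distinct beams $(m_\tau,n_\tau)$, $\tau\ge1$, different from
$(\om,\om)$, with the following properties.

\smallskip\noindent
{\rm(a)} Each of them has the same Weyl function as the beam $(\om,\om)$.

\smallskip\noindent
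{\rm(b)} $dn_\tau=h_\tau\,dm_\tau$, where $h_\tau$ is positive and continuous on
$[-1,1]$, and $h_\tau\to1$ uniformly as $\tau\to\infty$.

\smallskip\noindent
{\rm(c)} For $0<\delta\le\frac12$ and $|x-y|\le\frac12$,
\[
V_\delta(h_\tau;(-1,1))\le C\log\frac1\delta,\qquad
|h_\tau(x)-h_\tau(y)|\le C|x-y|\log^s\frac1{|x-y|}.
\]
\end{theorem}

\begin{proof}
Let $\om_k=1/(k\log^sk)$ for $k\ge2$, and let $k_0$ be a large integer. Put
\[
y_{k_0}=0,\qquad y_{k+1}=y_k+\om_k,\qquad \om=\sum_{k\ge k_0}\om_k\delta_{y_k}.
\]
If $k_0$ is large, then $y_\infty=\lim y_k<1/3$. For $\tau\ge1$ define
\begin{equation}\label{w}
w_{k_0}=\frac{\tau k_0}{\om_{k_0}^2},\qquad
w_{k+1}=w_k+\frac1{\om_k}\Bigl(\frac1{\om_k}+\frac1{\om_{k+1}}\Bigr),
\end{equation}
and put
\[
\ep_k=\frac1{\om_kw_k},\qquad \eta_k=\frac{\ep_k}{\om_k},\qquad x_k=y_k-\ep_k .
\]
Since $\om_j^{-2}$ is increasing, $w_k\ge\sum_{2\le j<k}\om_j^{-2}\ge ck\,\om_k^{-2}$.
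Thus
\begin{equation}\label{eta}
\eta_k\le C/k ,
\end{equation}
with $C$ depending only on $s$. We take $k_0$ so large that all $\eta_k\le1/2$. Then
$x_{k+1}-x_k\ge\om_k/2$. For each fixed $k$, $\eta_k\to0$ as $\tau\to\infty$.

Start with $m=n=\om$. As a preliminary step, replace the atom of $n$ at $0$ by an atom
of mass $\om_{k_0}(1-\ep_{k_0})^{-2}$ at $x_{k_0}=-\ep_{k_0}$. This does not change
$\Phi'(1)\Phi(1)^{-1}$. Indeed, suppose that the only mass of $n$ in $(-1,0]$ is an
atom of size $p$ at $y$. The solutions that vanish at $-1$ have $\vp_2=c_2(1+x)$ on
$[-1,0]$ and
\[
\vp_1=c_1(1+x)-\la c_2\,p\,(1+y)^2\qquad\text{on }[y,y_{k_0+1}],
\]
with arbitrary constants $c_1,c_2$. So the space of their Cauchy data at $0+$ depends
only on $p(1+y)^2$, and this quantity has been preserved.

We now perform steps $k=k_0,k_0+1,\dots$ in turn. Before step $k$, both measures
agree with $\om$ on $(y_k,1)$. On $[x_k,y_k]$, one of them has a single atom at $x_k$,
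and the other has a single atom $\om_k$ at $y_k$. The first measure therefore has no
mass in $(x_k,y_{k+1})$. Apply Lemma~\ref{move} to the atoms of the second measure at
$y_k$ and $y_{k+1}$, with
\[
p=l=\om_k,\qquad q=\om_{k+1},\qquad \ep=\ep_k .
\]
By \eqref{w}, $\ep'=\ep_{k+1}$, so these two atoms move to $x_k$ and $x_{k+1}$. By
Lemma~\ref{rigid} the transfer matrix is unchanged. Both measures now have an atom at
$x_k$, and we are ready for step $k+1$, with the roles of $m$ and $n$ interchanged.

Each atom is changed exactly once. The ratios $\om_k/\om_{k+1}$ are bounded, so by
Lemma~\ref{move} the two final masses at $x_k$ are both of the form
\begin{equation}\label{masses}
\om_k\bigl(1+O(\eta_{k-1}+\eta_k)\bigr),
\end{equation}
where $\eta_{k_0-1}=0$; they are also bounded below by a fixed positive multiple of
$\om_k$. Hence the measures converge in total variation to a pair $(m_\tau,n_\tau)$,
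each of which has positive atoms at all the points $x_k$ and no other mass. This pair
is a beam, and (a) follows from the continuity of the transfer matrix. Its first atom
is at $-\om_{k_0}/(\tau k_0)$, so the beams are distinct from one another and from
$(\om,\om)$.

Define $h_\tau(x_k)=n_\tau(\{x_k\})/m_\tau(\{x_k\})$. Extend $h_\tau$ linearly to each
interval $[x_k,x_{k+1}]$, by a constant to $[-1,x_{k_0}]$, and by $1$ to
$[y_\infty,1]$. By \eqref{eta} and \eqref{masses}, $|h_\tau(x_k)-1|\le C/k$ uniformly
in $\tau$, and $h_\tau(x_k)\to1$ as $\tau\to\infty$ for each $k$. This proves (b).

Let $N>k_0$. On $[x_N,1]$ we have $|h_\tau-1|\le C/N$. On $[-1,x_N]$ the function
$h_\tau$ has variation at most $C\log N$, and Lipschitz constant at most
$\max_{k_0\le k<N}C/(k\om_k)\le C\log^sN$. Replacing $h_\tau$ by the constant
$h_\tau(x_N)$ on $[x_N,1]$, with $N$ a suitable multiple of $1/\delta$, gives the
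first estimate in (c). We also have
\[
|h_\tau(x)-h_\tau(y)|\le C|x-y|\log^sN+C/N ,
\]
and taking $N$ of order $1/|x-y|$ gives the second.
\end{proof}

The beams $(m_\tau,n_\tau)$ are tame at every point except $y_\infty$. Their densities
are H\"older continuous of every exponent less than $1$, and so have finite
$p$-variation for every $p>1$. Thus Corollary~\ref{cor}(a) is sharp in the scale of
H\"older classes and in the scale of $p$-variation. The examples also satisfy the
comparability condition $m+n\le Cm$, $m+n\le Cn$ used in \cite[\S5]{BS}, which is
therefore not sufficient for uniqueness. Since $(\om,\om)$ is tame, they show that
the hypothesis of Theorem~\ref{main} is needed for both beams.

Uniqueness is not restored by measuring at both ends.

\begin{corollary}
For every $s>1$ there are two distinct beams that have the same transfer matrix for
all $\la$, and whose densities $dn/dm$ are positive, continuous, and satisfy the
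estimates of Theorem~\ref{sharp}{\rm(c)}.
\end{corollary}

\begin{proof}
Keep the notation of the preceding proof, with $\tau=1$ and $\ep=\ep_{k_0}$. Let
$\om^\flat$ be the reflection of $\om$ in the point $-\ep/2$, and put
\[
m=\om+\om^\flat-\om_{k_0}\delta_{-\ep},\qquad
n=\om+\om^\flat-\om_{k_0}\delta_0 .
\]
This pair is ready for step $k_0$. Performing the steps $k\ge k_0$ gives a beam with
the same transfer matrix, with an atom at $-\ep$ and none at $0$. The pair $(m,n)$ is
invariant under the reflection combined with the interchange of $m$ and $n$. So we
may perform the mirror images of the steps instead. This gives a second beam with the
same transfer matrix, with an atom at $0$ and none at $-\ep$. The densities are
estimated as before.
\end{proof}

\end{document}
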